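\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\skp}[1]{\langle#1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\qedsymbol}{$\triangleleft$}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{The Modulus of Continuity of the Tangent Groupoid Field for Domains with Corners and Rough Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
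\maketitle

{\small
{\bf Abstract.} By a theorem of Aastrup, Nest and Schrohe, the $\hbar$-scaled truncated pseudodifferential operators on a smooth manifold with boundary generate a continuous field of $C^*$-algebras. We extend this to $C^1$ domains with corners and find the exact H\"older exponents of the field. In the smooth case, increasing $\hbar$ by $\eps$ raises the norm of a smooth section by at most $C\eps$ and lowers it by at most $C\eps^{2/3}$. For a boundary with $1+\alpha$ derivatives, $0<\alpha\le2$, the exponents are $\gamma=2\alpha/(2+\alpha)$ and $\min\{\gamma,2/3\}$. All of them are optimal.

For Lipschitz domains continuity can fail. For an arbitrary measurable set we give a necessary and sufficient condition for continuity, and we verify it for all subanalytic sets.

{\bf Math.\ Subject Classification} 58J32, 58H05, 35S15, 46L65, 47B35.

}
\tableofcontents

\section*{Introduction}

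Semi-classical analysis compares a family of operators $a_\hbar$, $0<\hbar\le1$, with its symbol $a_0$. The most basic comparison is
\begin{equation}\label{limit}
\lim_{\hbar\to0}\|a_\hbar\|=\|a_0\|.
\end{equation}
For $\hbar$-scaled pseudodifferential operators with smoothing symbols on a boundaryless manifold, \eqref{limit} expresses the continuity of the field of $C^*$-algebras of Connes' tangent groupoid \cite{Connes,LR}.

Aastrup, Nest and Schrohe \cite{ANS} proved \eqref{limit} for a smooth manifold $X$ with boundary. Here the operators are truncated to $X$, their products contain singular Green terms, and $a_0$ acquires an operator-valued component of Wiener--Hopf type. The resulting continuous field underlies their proof of the index theorem for boundary value problems \cite{ANS2}. Their argument uses a smooth collar, and since it relies on amenability and the five lemma, it gives no rate of convergence.

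We determine how continuous this field is, and for which sets $X$ it is continuous at all. Let $X$ be a smooth manifold with boundary or with corners, and let $a$ belong to the $*$-algebra generated by the truncated operators. We show that
\begin{equation}\label{smoothcase}
-C(\hbar-\hbar')^{2/3}\le\|a_\hbar\|-\|a_{\hbar'}\|\le C(\hbar-\hbar'),\qquad 0\le\hbar'\le\hbar\le1.
\end{equation}
On every smooth manifold with non-empty boundary both exponents are optimal. If the boundary has only $1+\alpha$ derivatives, $0<\alpha\le2$, then
\begin{equation}\label{roughcase}
-C(\hbar-\hbar')^{\min\{\gamma,2/3\}}\le\|a_\hbar\|-\|a_{\hbar'}\|\le C(\hbar-\hbar')^\gamma,\qquad\gamma=\frac{2\alpha}{2+\alpha}.
\end{equation}
Again both exponents are optimal, for every $\alpha$ and in every dimension $n\ge2$. For $C^1$ domains with corners the field is still continuous, whereas for Lipschitz domains the limit in \eqref{limit} need not exist.

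We finally drop all assumptions on $X$ other than measurability. The field turns out to be continuous if and only if the set of all magnifications of $X$ by the factor $1/\hbar$ converges as $\hbar\to0$. This holds for every subanalytic set, so that cones, edges and cusps are allowed.

Without boundary, quantitative results of this kind go back to Bellissard's Lipschitz estimate for rotation algebras \cite{Bel}; see Beckus and Bellissard \cite{BB} for the abstract setting. For pseudodifferential operators on $\R^n$, the dependence of spectral edges on a dilation parameter has been estimated by Gr\"ochenig, Romero and Speckbacher \cite{GRS,GRS2} and by Cornean and Purice \cite{CP}. Our examples show that the Lipschitz continuity found in \cite{Bel,GRS} is lost in the presence of a boundary.

The method of freezing coefficients in a quadratic partition of unity is standard \cite[Chapter 3]{CFKS}, and the exponent $\gamma$ is familiar from the G\aa rding inequality for symbols of limited smoothness \cite{Taylor}. At a boundary, however, the usual partitions give no exponent above $2/3$. The right half of \eqref{smoothcase} is a sharp G\aa rding inequality in which positivity is known on one side of the boundary only. For pseudodifferential operators without Green terms this problem was studied by Lerner and Saint Raymond \cite{LS} and by H\'erau \cite{Herau}, whose theorem has an additional hypothesis on the symbol at the boundary. Our main new tool is the partition of unity in Lemma \ref{windows}. It samples the symbol only over $X$, but has the correct first moment up to the boundary.

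For constant coefficients, limits of norms on expanding intervals and polyhedra belong to the theory of finite sections \cite{Boettcher,Max}, where the existence of such limits is studied under the name of fractality \cite{Roch}. In the criterion for measurable sets, the use of weak-$*$ limits of translates of a characteristic function is taken from Muhly and Renault \cite{MR}. The criterion itself is analogous to that of Beckus, Bellissard and De Nittis \cite{BBN} for invariant subsets of a fixed groupoid.

Section 1 introduces the field and states the main theorems. In Section 2 we prove the estimates, first on an orthant and then on $X$. Section 3 contains the examples, and Section 4 treats measurable sets.

{\em Remark on the notation.} Operators on $X$ and their symbols are denoted by $\pi$, their rescaled versions on the orthant by $\rho$. We write $1_B$ for multiplication by the characteristic function of $B$, and $D=-i\partial$. The constants $C,c>0$ may depend on $X$ and on the section $a$, but never on $\hbar$ or $\hbar'$.

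\section{The Field of a Domain}

\subsection*{Truncated Operators}

Let $\tX$ be a smooth Riemannian $n$-manifold without boundary, $d$ its distance function truncated at $1$, and $\cT\tX=T\tX\cup(\tX\times\tX\times\,]0,1])$ its tangent groupoid. In smooth coordinates a function $F\in C_c^\infty(\cT\tX)$ has the form
\begin{equation}\label{Ff}
F(x,y,\hbar)=f\Big(x,\frac{x-y}\hbar,\hbar\Big)
\end{equation}
with smooth $f$, and $f(x,v,0)$ is the restriction $F_0$ of $F$ to $T\tX$.

\begin{dfn}\label{algebra}
For a measurable set $X\subseteq\tX$ and $F\in C_c^\infty(\cT\tX)$ let
$$\pi_\hbar(F)\xi(m)=\hbar^{-n}\int_XF(m,\tilde m,\hbar)\xi(\tilde m)\,d\tilde m,\qquad\xi\in L^2(X).$$
We call the families $\pi(F)=(\pi_\hbar(F))_{0<\hbar\le1}$ {\em generators}. They generate a $*$-algebra $A^\infty$, whose completion in the norm $\sup_\hbar\|a_\hbar\|$ is denoted by $A$.
\end{dfn}

Adjoints of generators are generators. For $a\in A^\infty$ there is a compact set $Z\subseteq\overline X$ such that the kernel of $a_\hbar$ satisfies
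\begin{equation}\label{kernel}
|a_\hbar(m,\tilde m)|\le C\hbar^{-n},\qquad a_\hbar(m,\tilde m)=0\ \text{ unless }m,\tilde m\in Z,\ d(m,\tilde m)\le C\hbar.
\end{equation}
By Schur's test, $\sup_\hbar\|a_\hbar\|$ is therefore finite. The derivation $\hbar\partial_\hbar$ maps generators to generators, since it replaces $f$ by $(\hbar\partial_\hbar-v\cdot\partial_v-n)f$. Hence
\begin{equation}\label{derivative}
\|\partial_\hbar^ja_\hbar\|\le C\hbar^{-j},\qquad j=1,2.
\end{equation}
In particular, $\|a_\hbar\|$ is continuous on $]0,1]$ for all $a\in A$. For $\hbar>0$ the evaluation $\varphi_\hbar(a)=a_\hbar$ maps $A$ onto $\cK(L^2(X))$, and $C([0,1])$ acts on $A$ by multiplication.

\subsection*{The Fiber over 0}

For $0<\alpha\le1$ let $\Lip_\alpha$ be the space of bounded functions $b$ with $|b(x)-b(y)|\le C|x-y|^\alpha$. For $1<\alpha\le2$ it is the space of bounded $C^1$ functions with gradient in $\Lip_{\alpha-1}$. By $\Lip_0$ we mean the bounded uniformly continuous functions. A family is called bounded in $\Lip_0$ if it is uniformly bounded and uniformly equicontinuous.

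\begin{dfn}
Let $Q=[0,\infty[^n$ and $0\le\alpha\le2$. A closed set $X\subseteq\tX$ is a {\em domain with corners of regularity $\alpha$} if each point of $X$ has an open neighborhood $U$ in $\tX$ with a $C^1$ diffeomorphism $\Phi:V\to U$, $V\subseteq\R^n$ open, such that $\Phi(V\cap Q)=U\cap X$ and the derivative $\Phi'$ is locally in $\Lip_\alpha$.
\end{dfn}

The charts are thus of class $C^1$ for $\alpha=0$, of class $C^{1,\alpha}$ for $0<\alpha\le1$, and of class $C^{2,\alpha-1}$ for $1<\alpha\le2$. The tangent cone of $Q$ at $x$ is
$$\Gamma_xQ=\{s\in\R^n\mid s_j\ge0\text{ whenever }x_j=0\},$$
and that of $X$ at $m=\Phi(x)$ is $\Gamma_mX=\Phi'(x)\Gamma_xQ\subseteq T_m\tX$.

\begin{dfn}
For $m\in X$ we define the Wiener--Hopf operator
$$\pi_0^m(F)\xi(v)=\int_{\Gamma_mX}F_0(m,v-w)\xi(w)\,dw,\qquad\xi\in L^2(\Gamma_mX).$$
If $a\in A^\infty$ is given as a polynomial in generators, we obtain $\pi_0^m(a)$ by substitution. We put $\varphi_0(a)=\bigoplus_m\pi_0^m(a)$ and
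$$N_a(\hbar)=\|\varphi_\hbar(a)\|,\qquad0\le\hbar\le1.$$
\end{dfn}

We shall prove $N_a(0)=\lim_{\hbar\to0}\|a_\hbar\|$ for every such polynomial. It follows that $\varphi_0(a)$ depends only on the family $a$, and that $\varphi_0$ extends to a representation of $A$.

\begin{rem}\label{green}
For a smooth manifold with boundary, $A$ is the algebra $C^*_r(\cT^-X)$ of \cite{ANS}. The representations $\pi_0$ and $\pi_0^\partial$ used there are the direct integrals of the $\pi_0^m$ over the interior and over $\partial X$.

In this case one may also admit the asymptotic Green operators of \cite{ANS} as generators. In collar coordinates $m=(m',m_n)$ they have kernels
$$\hbar^{-n}\chi(m,\tilde m)\,K(m',\tilde m',\hbar;m_n/\hbar,\tilde m_n/\hbar),\qquad K\in C_c^\infty(\cT\partial X\times[0,\infty[^2),$$
where $\chi$ is smooth and supported in the collar. Their symbols vanish at interior points and have the kernel $\chi(m,m)K_0(m,v'-w';v_n,w_n)$ at $m\in\partial X$. The estimates \eqref{kernel} and \eqref{derivative} persist, and our proof of the next theorem covers these generators.
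\end{rem}

\begin{thm}\label{main}
Let $X$ be a domain with corners of regularity $\alpha\in[0,2]$.

{\rm(a)} $(A,\{\varphi_\hbar(A),\varphi_\hbar\}_{\hbar\in[0,1]})$ is a continuous field of $C^*$-algebras.

{\rm(b)} Let $\alpha>0$, $\gamma=2\alpha/(2+\alpha)$ and $\gamma'=\min\{\gamma,2/3\}$. For every $a\in A^\infty$ there is a constant $C$ with
$$-C(\hbar-\hbar')^{\gamma'}\le N_a(\hbar)-N_a(\hbar')\le C(\hbar-\hbar')^\gamma,\qquad0\le\hbar'\le\hbar\le1.$$
\end{thm}

Neither exponent can be increased for any $\alpha$, and Lipschitz charts do not suffice in (a):

\begin{thm}\label{optimal}
{\rm(a)} On every smooth manifold with non-empty boundary there are $a,b\in A^\infty$ with $N_a(\hbar)\le N_a(0)-c\hbar^{2/3}$ and $N_b(\hbar)\ge N_b(0)+c\hbar$ for small $\hbar$.

In each dimension $n\ge2$, each of the following occurs for some compact domain $X$ and some $a\in A^\infty$.

{\rm(b)} $X$ has any prescribed regularity $0<\alpha\le1$, and $N_a(\hbar)\le N_a(0)-c\hbar^\gamma$ for small $\hbar$.

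{\rm(c)} $X$ has any prescribed regularity $0<\alpha<2$, and $N_a(\hbar_k)\ge N_a(0)+c\hbar_k^\gamma$ along a sequence $\hbar_k\to0$.

{\rm(d)} $X$ is a Lipschitz domain, and $\liminf_{\hbar\to0}\|a_\hbar\|=0<\limsup_{\hbar\to0}\|a_\hbar\|$.
\end{thm}

\section{Domains with Corners}

\subsection*{Quadratic Partitions of Unity}

Let $\mu$ be a $\sigma$-finite measure and $W_\zeta(s)$ a real, jointly measurable function with $\int W_\zeta(s)^2d\mu(\zeta)\le1$ for all $s$. Suppose that $W_\zeta$ vanishes outside a set $B_\zeta$. For a bounded measurable family of operators $T_\zeta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{average}
\Big\|\int W_\zeta T_\zeta W_\zeta\,d\mu(\zeta)\Big\|\le\sup_\zeta\|1_{B_\zeta}T_\zeta1_{B_\zeta}\|.
\end{equation}
We write $W(s)$ for the element $\zeta\mapsto W_\zeta(s)$ of $L^2(\mu)$. If $W(s)$ and $W(t)$ are unit vectors, then
\begin{equation}\label{overlap}
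\int W_\zeta(s)W_\zeta(t)\,d\mu(\zeta)=1-\tfrac12\|W(s)-W(t)\|^2.
\end{equation}

\begin{lemma}\label{cubes}
Let $T$ be an operator on $L^2(\R^n)$ whose kernel is bounded by $C_0$ and vanishes for $|s-t|>R$. Then, for $L\ge1$,
$$\|T\|\le\sup_B\|1_BT1_B\|+CL^{-2},$$
where $B$ runs over the closed axis-parallel cubes of side $L$, and $C=C(n,R,C_0)$.
\end{lemma}

\begin{proof}
Take Lebesgue measure and $W_\zeta(s)=L^{-n/2}\omega((s-\zeta)/L)$, where $\omega$ is smooth, real, supported in the unit cube and of $L^2$-norm one. By \eqref{overlap} the kernel of $T-\int W_\zeta TW_\zeta\,d\zeta$ is $O(L^{-2})$. Apply Schur's test and \eqref{average}.
\end{proof}

\subsection*{Local Form of the Operators}

\begin{dfn}\label{model}
A {\em model kernel} is a measurable function $k(x,\hbar;s,t)$ on $\R^n\times[0,\hbar_0]\times Q\times Q$, $0<\hbar_0\le1$, such that for some $R>0$:
\begin{enumerate}
\item $k=0$ for $|s-t|>R$;
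\item the functions $k(\cdot,\cdot\,;s,t)$ form a bounded family in $\Lip_\alpha$;
\item $k(x,\hbar;s+\tau,t+\tau)=k(x,\hbar;s,t)$ for $\tau,t\in Q$ and $s\in Q(\tau)$, where
$$Q(\tau)=\{s\in Q\mid s_j\ge R\text{ whenever }\tau_j>0\}.$$
\end{enumerate}
For $\hbar>0$ let $\rho_\hbar(k)$ be the operator on $L^2(Q)$ with kernel $k(\hbar s,\hbar;s,t)$. For $x\in Q$ let $\rho_0^x(k)$ be the operator on $L^2(\Gamma_xQ)$ whose kernel is the value of $k(x,0;s+\lambda x,t+\lambda x)$ for large $\lambda$. By (iii) this value is eventually constant. We put
$$M(\hbar)=\|\rho_\hbar(k)\|,\qquad M(0)=\sup_{x\in Q}\|\rho_0^x(k)\|.$$
\end{dfn}

Condition (iii) says that a face of $Q$ influences the kernel only up to distance $R$.

\begin{lemma}\label{local}
Let $X$ have regularity $\alpha$. Every point of $X$ has a neighborhood $U$ with the following property. For $a\in A^\infty$ and real $\psi\in C_c^\infty(U)$ there is a model kernel with $M(\hbar)=N_{\psi a\psi}(\hbar)$ for $0\le\hbar\le\hbar_0$.
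\end{lemma}

\begin{proof}
Choose a chart $\Phi:V\to U$ with $U$ inside a smooth coordinate patch, and $\tilde\psi\in C_c^\infty(U)$ equal to one near $\supp\psi$. By \eqref{kernel}, replacing each generator $b$ in $a$ by $\tilde\psi b\tilde\psi$ does not change $\varphi_\hbar(\psi a\psi)$ for small $\hbar\ge0$. So it suffices to treat polynomials in generators supported in a fixed compact subset of $U\times U$.

Let $J(x)\,dx$ be the pullback of the Riemannian measure. Then $J$ is positive and locally in $\Lip_\alpha$. We embed $L^2(X\cap U)$ isometrically into $L^2(Q)$ by $\xi\mapsto\hbar^{n/2}J(\hbar s)^{1/2}\xi(\Phi(\hbar s))$. With $f$ as in \eqref{Ff} and $v=s-t$, this turns $\pi_\hbar(F)$ into $\rho_\hbar(k)$, where
$$k(x,\hbar;s,t)=J(x)^{1/2}J(x-\hbar v)^{1/2}\,f\Big(\Phi(x),\int_0^1\Phi'(x-r\hbar v)v\,dr,\hbar\Big)$$
for $|v|\le R$, and $k=0$ for $|v|>R$. Here $R$ is chosen so that $F(\Phi(x),\Phi(y),\hbar)=0$ for $|x-y|>R\hbar$, which is possible because $\Phi$ is bi-Lipschitz on compact sets. The function $f(\Phi(x),\cdot,\cdot)$ vanishes for $x$ outside a compact subset of $V$. For small $\hbar_0$ the formula therefore makes sense and extends by zero to $x\in\R^n$. Properties (i)--(iii) hold, and $\Phi'(x)$ identifies $\rho_0^x(k)$ with $\pi_0^{\Phi(x)}(F)$.

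If Green operators are admitted, we use interior charts, in which they vanish for small $\hbar$, and collar charts. In the latter, $k$ is a smooth compactly supported function of $(x,\hbar,s'-t',s_n,t_n)$, hence a model kernel for large $R$. It again has the correct symbols.

Sums of model kernels are model kernels. For a product, put
$$k(x,\hbar;s,t)=\int_Qk_1(x,\hbar;s,r)\,k_2(x+\hbar(r-s),\hbar;r,t)\,dr.$$
Then $\rho_\hbar(k)=\rho_\hbar(k_1)\rho_\hbar(k_2)$ and $\rho_0^x(k)=\rho_0^x(k_1)\rho_0^x(k_2)$. Properties (i) and (ii) hold with $R=R_1+R_2$. For (iii), let $s\in Q(\tau)$. In the integral for $k(x,\hbar;s+\tau,t+\tau)$ we have $r_j\ge\tau_j+R_2$ whenever $\tau_j>0$. We may therefore substitute $r+\tau$ for $r$ and apply (iii) to both factors.
\end{proof}

In the next two subsections we fix a model kernel, let $0\le\hbar'<\hbar\le\hbar_0$, and write $\eps=\hbar-\hbar'$.

\subsection*{The Upper Estimate}

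We want to approximate $\rho_\hbar(k)$ by an average of translates of $\rho_{\hbar'}(k)$. Only translations by vectors in $Q$ are available, and near a face they must be parallel to it. The next lemma meets these constraints without making an error in the first moment. Close to the boundary almost all the mass stays at $0$, and a small fraction is placed far inside.

\begin{lemma}\label{windows}
Let $\nu=\delta_0+dz$ on $[0,\infty[$ and $t_+=\max\{t,0\}$. There are unit vectors $w_t\ge0$ in $L^2(\nu)$, $t\in\R$, such that $w_t$ is supported in $\{0\}$ for $t\le0$, and
$$\int z\,w_t^2\,d\nu=t_+,\qquad\int(z-t_+)^2w_t^2\,d\nu\le4,\qquad\|w_t-w_{t'}\|\le C|t-t'|.$$
\end{lemma}

\begin{proof}
Choose an even function $0\le\omega\in C_c^\infty(]-1,1[)$ with $\int\omega^2=1$. Let $e$ be the characteristic function of $\{0\}$, and let $u_\ell(z)=\ell^{-1/2}\omega(z/\ell-1)$ for $\ell>0$. Then $u_\ell^2$ is a probability density on $]0,2\ell[$ with mean $\ell$, and $\|\partial_\ell u_\ell\|=C/\ell$. With $\ell(t)=t/\sin^2(\pi t/2)$ put
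$$w_t=\begin{cases}e,&t\le0,\\ \cos(\pi t/2)\,e+\sin(\pi t/2)\,u_{\ell(t)},&0<t\le1,\\ \omega(\cdot-t),&t\ge1.\end{cases}$$
This is a continuous path of unit vectors, and only the range $0<t<1$ needs checking. There the mean is $\sin^2(\pi t/2)\,\ell(t)=t$. The second moment is at most
$$4\sin^2(\pi t/2)\,\ell(t)^2=4t^2/\sin^2(\pi t/2)\le4.$$
Finally $|\ell'(t)/\ell(t)|\le C/t$, so that $\|\partial_tw_t\|\le C+C\sin(\pi t/2)/t$ is bounded.
\end{proof}

\begin{prop}\label{upper}
For $\alpha>0$ we have $M(\hbar)\le M(\hbar')+C\eps^\gamma$. For $\alpha=0$ we have $M(\hbar)\le M(\hbar')+o(1)$ as $\eps\to0$.
\end{prop}

\begin{proof}
For $z\in Q$ let $T_z$ be the operator on $L^2(Q)$ with kernel $k(z+\hbar's,\hbar';s,t)$. Then
\begin{equation}\label{frozen}
\|1_{Q(z)}T_z1_{Q(z)}\|\le M(\hbar').
\end{equation}
Indeed, for $\hbar'>0$, translation by $z/\hbar'$ turns this operator into a compression of $\rho_{\hbar'}(k)$, by \ref{model}(iii). For $\hbar'=0$ it is a compression of $\rho_0^z(k)$.

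Let $L\ge1$, $\mu=\nu^{\otimes n}$, and
$$W_\zeta(s)=\prod_{j=1}^nw_{(s_j-R)/L}(\zeta_j),\qquad s,\zeta\in Q.$$
Since $W_\zeta$ vanishes outside $Q(\zeta)=Q(\eps L\zeta)$, we conclude from \eqref{average} and \eqref{frozen} that
$$T=\int W_\zeta T_{\eps L\zeta}W_\zeta\,d\mu(\zeta)\quad\text{satisfies}\quad\|T\|\le M(\hbar').$$
By Lemma \ref{windows} the $W(s)$ are unit vectors with $\|W(s)-W(t)\|\le C|s-t|/L$. As $|(s_j-R)_+-s_j|\le R$, the lemma also gives
$$\Big|\int(L\zeta-s)W_\zeta(s)^2d\mu\Big|\le C,\qquad\int|L\zeta-s|^2W_\zeta(s)^2d\mu\le CL^2.$$
For $|s-t|\le R$, the positive measure $d\mu_{s,t}=W_\zeta(s)W_\zeta(t)\,d\mu$ therefore satisfies
\begin{equation}\label{moments}
\int d\mu_{s,t}=1+O(L^{-2}),\quad\int(L\zeta-s)\,d\mu_{s,t}=O(1),\quad\int|L\zeta-s|^2d\mu_{s,t}=O(L^2).
\end{equation}
The first relation is \eqref{overlap}. For the second, write $W(t)=W(s)+(W(t)-W(s))$. By Cauchy--Schwarz the difference contributes $O(L)\,O(1/L)$. For the third, use $2W_\zeta(s)W_\zeta(t)\le W_\zeta(s)^2+W_\zeta(t)^2$.

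Fix $s,t$ and put $b=k(\cdot,\hbar';s,t)$. The kernel of $T$ is
$$T(s,t)=\int b\big(\hbar s+\eps(L\zeta-s)\big)\,d\mu_{s,t}(\zeta).$$
Let $\alpha>0$. We expand $b(\hbar s+y)=b(\hbar s)+\nabla b(\hbar s)\cdot y+O(|y|^\alpha)$, omitting the linear term if $\alpha\le1$. From \eqref{moments} and H\"older's inequality we obtain
$$T(s,t)=b(\hbar s)+O\big(L^{-2}+\eps+(\eps L)^\alpha\big).$$
Moreover, $b(\hbar s)=k(\hbar s,\hbar;s,t)+O(\eps^{\min\{\alpha,1\}})$. We choose $L=\eps^{-\alpha/(2+\alpha)}$. Since $\gamma\le\min\{\alpha,1\}$, all errors are $O(\eps^\gamma)$, and Schur's test yields $\|\rho_\hbar(k)-T\|\le C\eps^\gamma$.

For $\alpha=0$ take $L=\eps^{-1/3}$. By \eqref{moments}, the set where $\eps|L\zeta-s|>\eps^{1/3}$ has $\mu_{s,t}$-measure $O(L^{-2})$. Equicontinuity then gives $\|\rho_\hbar(k)-T\|=o(1)$.
\end{proof}

\subsection*{The Lower Estimate}

\begin{prop}\label{lower}
We have $M(0)\le\liminf_{\hbar\to0}M(\hbar)$. For $\alpha>0$ we have $M(\hbar')\le M(\hbar)+C\eps^{\gamma'}$.
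\end{prop}

\begin{proof}
Let $x\in Q$ and let $B\subseteq\Gamma_xQ$ be compact. For small $\hbar$ we have $B+x/\hbar\subseteq Q$, and $k(x+\hbar s,\hbar;s+x/\hbar,t+x/\hbar)$ converges to the kernel of $\rho_0^x(k)$, uniformly on $B\times B$. Thus $\|1_B\rho_0^x(k)1_B\|\le\liminf M(\hbar)$, which proves the first assertion. It also reduces the second to the case $\hbar'>0$.

Let $\beta=\min\{\alpha,1\}$, and let $B=\prod_j[b_j,b_j']$ be the intersection of $Q$ with a cube of side $L\ge1$. Put $z_j=(b_j-R)_+$ and $\tau=\eps z/\hbar$. Since $\eps\le\hbar$, we have $s-\tau\in Q(\tau)$ for $s\in B$. Moreover,
$$|\hbar(s-\tau)-\hbar's|=\eps|s-z|\le C\eps L.$$
By \ref{model}(ii) and (iii),
$$k(\hbar's,\hbar';s,t)=k(\hbar(s-\tau),\hbar;s-\tau,t-\tau)+O((\eps L)^\beta),\qquad s,t\in B.$$
Hence $\|1_B\rho_{\hbar'}(k)1_B\|\le M(\hbar)+C(\eps L)^\beta$, and Lemma \ref{cubes} gives
$$M(\hbar')\le M(\hbar)+C(\eps L)^\beta+CL^{-2}.$$
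Take $L=\eps^{-\beta/(2+\beta)}$ and note that $2\beta/(2+\beta)=\gamma'$.
\end{proof}

\subsection*{From the Orthant to the Domain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in A^\infty$, $N=N_a$, and choose $Z$ so that \eqref{kernel} holds for all generators occurring in $a$. Cover $Z$ by finitely many sets $U_i$ as in Lemma \ref{local}. Choose real $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i^2\le1$ and with equality on $Z$. Choose $\psi_i\in C_c^\infty(U_i)$ with $0\le\psi_i\le1$ and $\psi_i=1$ on $\supp\chi_i$.

By \eqref{kernel}, \eqref{overlap} and Schur's test, $\|a_\hbar-\sum\chi_ia_\hbar\chi_i\|\le C\hbar^2$. Together with \eqref{average} this gives
\begin{equation}\label{glue}
\max_iN_{\psi_ia\psi_i}(\hbar)\le N(\hbar)\le\max_iN_{\psi_ia\psi_i}(\hbar)+C\hbar^2.
\end{equation}
For $\hbar=0$, \eqref{glue} is immediate from the definition. Propositions \ref{upper} and \ref{lower} now show that $N$ is continuous at $0$. By density the same holds for all $a\in A$. Since also $\varphi_0(ua)=u(0)\varphi_0(a)$ for $u\in C([0,1])$, we have proved (a).

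For $\alpha>0$ and $0\le\hbar'<\hbar=\hbar'+\eps\le\hbar_0$ we obtain
\begin{equation}\label{almost}
-C\big(\eps^{\gamma'}+(\hbar')^2\big)\le N(\hbar)-N(\hbar')\le C(\eps^\gamma+\hbar^2).
\end{equation}
It remains to remove the quadratic terms. By \eqref{derivative}, $N$ is Lipschitz on $[\hbar_0/2,1]$, so we may assume $\hbar\le\hbar_0/2$.

If $\eps\ge(\hbar')^3$, then $(\hbar')^2\le\eps^{2/3}\le\eps^{\gamma'}$. If $\eps<(\hbar')^3$, then \eqref{derivative} gives $|N(\hbar)-N(\hbar')|\le C\eps/\hbar'\le C\eps^{2/3}$. This proves the lower bound in (b).

For the upper bound put $\delta=(\hbar')^2$. If $\eps\ge\delta$, then $\hbar^2\le4\eps$, and \eqref{almost} suffices. If $\eps<\delta$, let $\lambda=\eps/\delta$. By \eqref{derivative}, the error of linear interpolation is
$$\|a_\hbar-(1-\lambda)a_{\hbar'}-\lambda a_{\hbar'+\delta}\|\le C\eps\delta(\hbar')^{-2}=C\eps.$$
The triangle inequality and the case already treated give
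$$N(\hbar)-N(\hbar')\le\lambda\big(N(\hbar'+\delta)-N(\hbar')\big)+C\eps\le C\eps\delta^{\gamma-1}+C\eps\le C\eps^\gamma,$$
because $\gamma\le1$.
\end{proof}

\section{Optimality of the Exponents}

We fix an even function $0\le g\in C_c^\infty(\R)$ with $\int g=1$ whose Fourier transform satisfies
\begin{equation}\label{g}
1-\tfrac98\xi^2\le\hat g(\xi)^2\le(1+\xi^2)^{-1}.
\end{equation}
To obtain it, cut off the Gaussian of variance $17/16$ far out and normalize. The left inequality holds as long as the variance is at most $9/8$. For the Gaussian, $(1+\xi^2)\hat g(\xi)^2$ tends to zero at infinity and has a unique, non-degenerate maximum $1$ at $\xi=0$. The right inequality therefore holds for all even probability densities close to the Gaussian in the Schwartz topology.

\subsection*{Smooth Boundaries}

\begin{lemma}\label{uncertainty}
Let $0<\beta\le1$ and $q_\beta(y)=(1-\min\{|y|^\beta,1\})^{1/2}$. On $L^2(\R)$,
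$$\|q_\beta\,\hat g(\hbar D)\|\le1-c\hbar^{2\beta/(2+\beta)}.$$
\end{lemma}

\begin{proof}
For $v=\hat g(\hbar D)u$ we have by \eqref{g}
$$\|u\|^2\ge\|v\|^2+\hbar^2\|v'\|^2=\|q_\beta v\|^2+\int\min\{|y|^\beta,1\}|v|^2dy+\hbar^2\|v'\|^2.$$
Let $\delta=\hbar^{2/(2+\beta)}$. Integrating $|v(y)|^2\le2|v(y+2\delta)|^2+4\delta\|v'\|^2$ over $|y|<\delta$, we find $\|v\|^2\le3\int_{|y|>\delta}|v|^2+8\delta^2\|v'\|^2$. Hence $\|u\|^2\ge(1+\delta^\beta/8)\|q_\beta v\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}{\rm(a)}]
After conjugating with the square root of the Jacobian, we may work in a smooth boundary chart $\{x_n\ge0\}$ with Lebesgue measure. Choose a smooth $\psi$, compactly supported in the chart, with $\psi(0)=1$ and $0\le\psi(x)\le q_1(x_n)$ for $x_n\ge0$. Let $a$ be a generator which for small $\hbar$ is the truncation of $\psi\,\hat g(\hbar D_1)\cdots\hat g(\hbar D_n)$. Its symbol at an interior point $x$ has norm $\psi(x)$, so $N_a(0)\ge1$. By Lemma \ref{uncertainty}, $N_a(\hbar)\le1-c\hbar^{2/3}$. For the second assertion take $b_\hbar=\hbar a_\hbar$.
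\end{proof}

\subsection*{Green Operators on an Epigraph}

The remaining examples are constructed on
$$X=\{x\in\R^2\mid x_2\ge\phi(x_1)\},\qquad\phi\text{ Lipschitz},\quad p=\phi',\quad|p|\le1.$$
This domain has regularity $\alpha$ if $p\in\Lip_\alpha$. The sections will involve only a compact part of $X$, so we can afterwards modify $X$ far away to make it compact. They will also be homogeneous polynomials in generators. To pass to dimension $n>2$, take the product of $X$ with a flat torus and tensor every generator with $\hat g(\hbar D_3)\cdots\hat g(\hbar D_n)$. This does not change the norms for small $\hbar$.

Let $\iota(y)=(y,\phi(y))$. For $f\in C_c^\infty(\R^2)$ define $E_f:L^2(\R)\to L^2(X)$ by
$$E_fu(x)=\hbar^{-3/2}\int f\Big(\frac{x-\iota(y)}\hbar\Big)u(y)\,dy.$$
By Schur's test these operators are bounded uniformly in $\hbar$. They satisfy
\begin{equation}\label{commute}
E_f\,y=x_1E_f-\hbar E_{v_1f},\qquad E_f\,\hbar\partial_y=E_{\partial_1f}+E_{\partial_2f}\,p.
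\end{equation}
We denote by $E_f^y$ the corresponding operator for $\hbar=1$ and the linear function of slope $p(y)$ in place of $\phi$.

\begin{lemma}\label{potential}
Let $P$ be a linear combination of $1$, $y^2$, $p$ and $y\hbar D$, and let $\psi\in C_c^\infty(\R^2)$ be real. Then $a=\psi E_{f_1}PE_{f_2}^*\psi$ is a sum of products of two generators.

If $p$ is continuous, then $\pi_0^m(a)=0$ at interior points, and
$$\pi_0^m(a)=\psi(m)^2E^y_{f_1}P(y,D)(E^y_{f_2})^*\qquad\text{at }m=\iota(y).$$
Here $P(y,D)$ arises from $P$ by freezing the coefficients at $y$ and putting $\hbar=1$.
\end{lemma}

\begin{proof}
Let $T_f$ be the operator on $L^2(X)$ with kernel $\hbar^{-2}f((x-z)/\hbar)$, so that $\psi T_f$ is a generator. The kernel of $T_{\partial_jf_1}T_{f_2}^*+T_{f_1}T_{\partial_jf_2}^*$ at $(x,\tilde x)$ is
$$-\hbar^{-3}\int_X\partial_{z_j}\Big(f_1\Big(\frac{x-z}\hbar\Big)\,\overline{f_2}\Big(\frac{\tilde x-z}\hbar\Big)\Big)dz.$$
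The inner normal times arc length is $(-p,1)\,dy$. By the divergence theorem, this operator thus equals $-E_{f_1}pE_{f_2}^*$ for $j=1$ and $E_{f_1}E_{f_2}^*$ for $j=2$. The same computation on the plane and on the tangent half-planes gives the symbols. The cases $P=y^2$ and $P=y\hbar D$ follow from \eqref{commute}.
\end{proof}

Let $\supp g\subseteq[-r_0,r_0]$ and choose $0\le g_1\in C_c^\infty(]r_0,\infty[)$ with $\int g_1^2=1$. Put $E=E_{g\otimes g_1}$. Where the integrand defining $Eu(x)$ is non-zero, we have
\begin{equation}\label{layer}
(x_2-\phi(x_1))/\hbar\in\supp g_1+[-r_0,r_0]\subseteq\,]0,\infty[.
\end{equation}
So the restriction to $X$ has no effect, and $S=E^*E$ has the kernel
\begin{equation}\label{S}
\hbar^{-1}(g*g)\Big(\frac{y-\tilde y}\hbar\Big)\,G\Big(\frac{\phi(y)-\phi(\tilde y)}\hbar\Big),\qquad G(r)=\int g_1(t+r)g_1(t)\,dt.
\end{equation}
The function $G$ is smooth and even, and $0\le G\le G(0)=1$. Likewise $(E^y)^*E^y$ is convolution with $(g*g)(v)\,G(p(y)v)$, which differs from $g*g$ by $O(p(y)^2)$ in the $C^2$-norm. Its Fourier multiplier $S_y\ge0$ therefore satisfies
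\begin{equation}\label{Sy}
(1+\xi^2)\,|S_y(\xi)-\hat g(\xi)^2|\le Cp(y)^2.
\end{equation}

In the next two proofs, $0\le\psi\le1$ and $\psi=1$ near $\iota(0)$.

\begin{proof}[Proof of Theorem \ref{optimal}{\rm(b)}]
Let $p(y)=\min\{|y|^\alpha,1\}$ and $a=\psi E(1-p)E^*\psi$. The symbol at $\iota(0)$ has norm $\sup S_0=1$, so $N_a(0)\ge1$. The kernel \eqref{S} is non-negative and dominated by that of $\hat g(\hbar D)^2$. By Lemma \ref{uncertainty},
$$\|a_\hbar\|\le\|Eq_\alpha\|^2=\|q_\alpha Sq_\alpha\|\le\|q_\alpha\hat g(\hbar D)\|^2\le1-c\hbar^\gamma,$$
as claimed.
\end{proof}

To push the norm above that of the symbol, we let the boundary oscillate in resonance with the operator.

\begin{proof}[Proof of Theorem \ref{optimal}{\rm(c)}]
Put $y_k=2^{-k}$ and $\hbar_k=y_k^{1+2/\alpha}$, $k\ge1$. Then $\hbar_k^\gamma=y_k^2$, and $\hbar_k=o(y_k^2)$ because $\alpha<2$. Choose $\eta\in C_c^\infty(]1,2[)$ with $0\le\eta\le1$ and $\eta=1$ on $[5/4,7/4]$, and let
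$$p(y)=\sum_ky^2\,\eta(y/y_k)\cos(y^2/\hbar_k).$$
For $j\le2$, the $j$-th derivative of the $k$-th term is $O(\lambda_k^{j-\alpha})$, where $\lambda_k=y_k/\hbar_k=y_k^{-2/\alpha}$. The terms are therefore bounded in $\Lip_\alpha$. As they are supported in disjoint intervals, $p\in\Lip_\alpha$. Also $|p(y)|\le\min\{y^2,1\}$.

Let $g_2$ be a translate of $g_1$ far to the right. In this proof $E$ stands for the row $(E_{g\otimes g_1},E_{g\otimes g_2}):L^2(\R,\C^2)\to L^2(X)$. By \eqref{layer} the two ranges are orthogonal, so $E^*E$ acts as $S$ on each component. Define
$$a=\psi EPE^*\psi,\qquad P=1-\tfrac43y^2+\begin{pmatrix}2y\hbar D&p\\p&-2y\hbar D\end{pmatrix}.$$
By Lemma \ref{potential}, $a\in A^\infty$ and $\|\pi_0^{\iota(y)}(a)\|\le\sup_\xi S_y(\xi)\|P(y,\xi)\|$.

We first show that $N_a(0)\le1$ if the support of $\psi$ is small. For small $y$,
$$\|P(y,\xi)\|=1-\tfrac43y^2+\sqrt{4y^2\xi^2+p^2}\le\min\big\{1+\xi^2-\tfrac1{12}y^2,\ 1+2|y\xi|\big\},$$
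where we used $4y^2\xi^2+y^4\le(\xi^2+\frac54y^2)^2$. By \eqref{g} and \eqref{Sy}, $S_y(\xi)\le(1+Cy^4)/(1+\xi^2)$. The product is thus at most $(1+Cy^4)(1-y^2/24)$ for $|\xi|\le1$, and at most $(1+Cy^4)(\frac12+|y|)$ for $|\xi|\ge1$. Both bounds are at most $1$ for small $y$.

Now let $\hbar=\hbar_k$ and $k\to\infty$. Choose a real $b\in C_c^\infty(]5/4,7/4[)$ of $L^2$-norm one, and put
$$b_k(y)=y_k^{-1/2}b(y/y_k),\qquad u=\frac{b_k}{\sqrt2}\begin{pmatrix}e^{iy^2/2\hbar}\\e^{-iy^2/2\hbar}\end{pmatrix},\qquad\delta=\|yb_k\|^2=c\,y_k^2.$$
Since $\hbar=o(y_k^2)$, we have $\|\hbar Du\|^2=\delta+o(\delta)$, $\|(\hbar D)^2u\|=O(\delta)$, and
$$\skp{(P-1)u,u}=-\tfrac43\delta+2\delta+\int y^2b_k^2\cos^2(y^2/\hbar)\,dy+o(\delta)=\tfrac76\delta+o(\delta).$$
By \eqref{S} and $|p|\le y^2$ we have $\|Su-\hat g(\hbar D)^2u\|=O(\delta^2)$. For $r=u-Su$, \eqref{g} now gives
$$\|r\|=O(\delta),\qquad\skp{r,u}\le\tfrac98\delta+o(\delta).$$
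The operator $\hbar DS$ is uniformly bounded by \eqref{commute}, and $Su$ is supported in $[y_k,2y_k]$. Hence $(P-1)Su$ and $(P-1)^*u$ have norm $O(y_k)$, and
$$\skp{(P-1)Su,Su}=\skp{(P-1)u,u}+O(y_k\|r\|)=\tfrac76\delta+o(\delta).$$
For large $k$ we have $\psi Eu=Eu$. Testing $a_\hbar$ on $Eu$, we find
$$\|a_\hbar\|\ge\frac{|\skp{PSu,Su}|}{\skp{Su,u}}=\frac{1-2\skp{r,u}+\frac76\delta+o(\delta)}{1-\skp{r,u}}\ge1+\big(\tfrac76-\tfrac98\big)\delta+o(\delta).$$
As $\delta=c\hbar_k^\gamma$, this proves the assertion.
\end{proof}

\subsection*{A Lipschitz Domain}

\begin{proof}[Proof of Theorem \ref{optimal}{\rm(d)}]
We return to $E=E_{g\otimes g_1}$. Choose a real $0\ne\phi_0\in C_c^\infty(]0,1[)$ with $|\phi_0'|\le1$. Put $r_k=2^{-k^2}$ and
$$\phi=\sum_{k\ge1}\phi_k,\qquad\phi_k(y)=r_k\,\phi_0\big((y-2^{-k})/r_k\big).$$
The terms have disjoint supports, so $|p|\le1$. Let $\psi=1$ near $\iota([0,1])$, and let $a$ be the commutator of $\psi EpE^*\psi$ and $\psi EE^*\psi$. For small $\hbar$,
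$$a_\hbar=[EpE^*,EE^*]=E[p,S]E^*.$$

Let first $\hbar=r_k$ with $k$ large. The distance from $\supp\phi_k$ to the other bumps is much larger than $\hbar$, so $E[\phi_k',S]E^*$ is a direct summand of $a_\hbar$. By scaling, it is unitarily equivalent to the operator $E[\phi_0',S]E^*$ formed with $\hbar=1$ and $\phi=\phi_0$. This operator is not zero. Indeed, the kernel of $[\phi_0',S]$ is compactly supported, and it is non-zero because \eqref{S} is positive near the diagonal. Its push-forward under $\iota\times\iota$ is a non-zero compactly supported measure on $\R^4$, and the kernel of $E[\phi_0',S]E^*$ is the convolution of this measure with $g\otimes g_1\otimes g\otimes g_1$. As both Fourier transforms are entire, the convolution is non-zero. Hence $\limsup\|a_\hbar\|>0$.

Now let $\hbar=(r_kr_{k+1})^{1/2}$, and write $\phi=\phi_\le+\phi_>$ with $\phi_\le=\phi_1+\dots+\phi_k$. The Lipschitz constant of $\phi_\le'$ is $O(1/r_k)$, so $\|[\phi_\le',S]\|\le C\hbar/r_k$. From $\phi_>'=[\partial_y,\phi_>]$ and \eqref{commute} we get $\|E\phi_>'E^*\|\le Cr_{k+1}/\hbar$. Therefore $\|a_\hbar\|\le C(r_{k+1}/r_k)^{1/2}\to0$.
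\end{proof}

\section{Arbitrary Measurable Sets}

For a measurable set $X$, the algebra $A$ becomes a continuous field over $[0,1]$, with a suitable fiber over $0$, precisely if $\lim_{\hbar\to0}\|a_\hbar\|$ exists for every $a\in A$. In that case the fiber is the quotient by the ideal on which the limit vanishes.

This property is local. For $\hbar>0$, \eqref{glue} holds with smooth charts and any measurable $X$. As in Lemma \ref{local}, $\psi_ia\psi_i$ is for small $\hbar$ a polynomial in generators supported in the chart, and a smooth change of variables preserves such generators. The limits therefore exist for $X$ if and only if they exist for its images under an atlas of smooth charts onto $\R^n$. From now on we let $\tX=\R^n$.

\subsection*{The Criterion}

\begin{dfn}
Let $\Theta=\{\theta\in L^\infty(\R^n)\mid0\le\theta\le1\}$. With the weak-$*$ topology this is a compact metrizable space on which translations act continuously. We collect the magnifications $\theta_{x,\hbar}(v)=1_X(x+\hbar v)$ of $X$ in the closed set
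$$\Sigma_\hbar=\{(x,\theta_{x,\hbar})\mid x\in\R^n\}\cup(\R^n\times\{0\})\subseteq\R^n\times\Theta.$$
For $(x,\theta)\in\R^n\times\Theta$ let $\pi_0^{x,\theta}(F)=\theta^{1/2}C_x(F)\theta^{1/2}$, where $C_x(F)$ is convolution with $F_0(x,\cdot)$ on $L^2(\R^n)$. We extend $\pi_0^{x,\theta}$ to polynomials in generators by substitution.
\end{dfn}

Convergence of closed sets is meant in the sense of Kuratowski. Thus $\Sigma^j\to\Sigma$ if each point of $\Sigma$ is the limit of a sequence $z_j\in\Sigma^j$, and each cluster point of any sequence $z_j\in\Sigma^j$ lies in $\Sigma$. With this notion the closed subsets of $\R^n\times\Theta$ form a compact metrizable space.

\begin{thm}\label{criterion}
Let $X\subseteq\R^n$ be measurable. The limit $\lim_{\hbar\to0}\|a_\hbar\|$ exists for all $a\in A$ if and only if $\Sigma_\hbar$ converges as $\hbar\to0$. If $\Sigma$ is the limit, then
\begin{equation}\label{hull}
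\lim_{\hbar\to0}\|a_\hbar\|=\sup_{(x,\theta)\in\Sigma}\|\pi_0^{x,\theta}(a)\|,\qquad a\in A^\infty,
\end{equation}
so that $A$ is a continuous field with $\varphi_0=\bigoplus_{(x,\theta)\in\Sigma}\pi_0^{x,\theta}$.
\end{thm}

\begin{proof}
Suppose that $\Sigma_\hbar\to\Sigma$. Fix a polynomial $a$ in generators, let $B$ be the cube of side $L$ centered at $0$, and put $n_L(x,\theta)=\|1_B\pi_0^{x,\theta}(a)1_B\|$.

We claim that $n_L$ is continuous. The operator in question is $\theta^{1/2}K\theta^{1/2}$, where $K$ is a sum of terms $1_BC_x(F_1)\theta C_x(F_2)\cdots\theta C_x(F_r)1_B$. Each $C_x(F_i)$ may be compressed to a fixed larger cube, where it is compact and depends norm continuously on $x$. For compact operators $K',K''$ the map $\theta\mapsto K'\theta K''$ is norm continuous on $\Theta$. By induction on $r$, the operator $K$ is compact and depends norm continuously on $(x,\theta)$. The claim now follows from
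$$n_L(x,\theta)^2=\|(K\theta K^*)^{1/2}\,\theta\,(K\theta K^*)^{1/2}\|.$$
As $n_L$ has compact support, we conclude that $\sup_{\Sigma_\hbar}n_L\to\sup_\Sigma n_L$.

In the variable $s$ given by $x+\hbar s$, the operator $\pi_\hbar(F)$ has the kernel $\theta_{x,\hbar}(s)f(x+\hbar s,s-t,\hbar)\theta_{x,\hbar}(t)$. Hence the compression of $a_\hbar$ to $x+\hbar B$ has norm $n_L(x,\theta_{x,\hbar})+O(L\hbar)$, uniformly in $x$. Since $n_L(x,0)=0$, Lemma \ref{cubes} gives
$$\|a_\hbar\|=\sup_{\Sigma_\hbar}n_L+O(L\hbar+L^{-2}).$$
Let $\hbar\to0$ and then $L\to\infty$. As $n_L$ increases to $\|\pi_0^{x,\theta}(a)\|$, we obtain \eqref{hull}. By density the limit exists for all $a\in A$.

For the converse, let $u\in C_0(\R^n\times\Theta)$ act on $L^2(X)$ by multiplication with $u_\hbar(x)=u(x,\theta_{x,\hbar})$. We first show that $uA\subseteq A$. By the Stone--Weierstrass theorem it suffices to prove $u\pi(F)\in A$ for $u=\psi(x)$ and for $u=\psi(x)\int e\theta$, where $\psi,e\in C_c^\infty(\R^n)$. The first case is clear. In the second, the kernel of $u_\hbar\pi_\hbar(F)$ at $(x,z)$ is
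$$\hbar^{-2n}\int_XH\Big(x,\frac{x-y}\hbar,\frac{y-z}\hbar,\hbar\Big)dy,\qquad H(x,v,w,\hbar)=\psi(x)e(-v)f(x,v+w,\hbar).$$
We approximate $H$ uniformly by sums of smooth products $f_1(x,v,\hbar)f_2(w)$ supported in a fixed compact set. Each of these gives a product of two generators, since $f_2$ may be multiplied by a cut-off function in $y$ which equals one on a large ball. By Schur's test the approximation converges uniformly in $\hbar$.

Now suppose that $\Sigma_\hbar$ does not converge. Then there are null sequences $\hbar_j$ and $\hbar_j'$ along which it has limits $\Sigma$ and $\Sigma'$, and a point $(x_0,\theta_0)\in\Sigma\setminus\Sigma'$. Necessarily $\theta_0\ne0$. Since $\theta_{x+\hbar v,\hbar}=\theta_{x,\hbar}(\cdot+v)$, both limits are invariant under translations of $\theta$. We may therefore assume that $0\in\supp\theta_0$.

Choose a continuous $u$, equal to one near $(x_0,\theta_0)$, with compact support disjoint from $\Sigma'$. Choose $F$ with $f=1$ near $(x_0,0,0)$, and put $a=u\pi(F)\in A$. Then $a_{\hbar_j'}=0$ for large $j$. On the other hand, there are $x_j\to x_0$ with $\theta_j=\theta_{x_j,\hbar_j}\to\theta_0$. If $B$ is a small cube centered at $0$ and $j$ is large, then the kernel of $a_{\hbar_j}$ equals $\hbar_j^{-n}$ whenever both arguments lie in $X\cap(x_j+\hbar_jB)$. Hence
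$$\|a_{\hbar_j}\|\ge\int_B\theta_j\to\int_B\theta_0>0,$$
and $\|a_\hbar\|$ has no limit.
\end{proof}

\subsection*{Subanalytic Sets}

We use the following facts on o-minimal structures over the real field; see \cite{DM}. Projections of definable sets are definable. Definable subsets of $\R$ are finite unions of points and intervals, and in a definable family their number is bounded. Semialgebraic sets and bounded subanalytic sets are definable in one such structure.

\begin{cor}
If $X\subseteq\R^n$ is subanalytic, or definable in an o-minimal structure over the real field, then $A$ is a continuous field with the fiber over $0$ described in Theorem \ref{criterion}.
\end{cor}

\begin{proof}
The criterion is local in $x$, so we may assume that $X$ is definable. Let $(x_0,\theta_0)$ be the limit of a sequence $(x_j,\theta_{x_j,\hbar_j})$ with $\hbar_j\to0$. We have to show that each of its neighborhoods meets $\Sigma_\hbar$ for all small $\hbar$. It suffices to consider those given by
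$$|x-x_0|<3\eta,\qquad\Big|\int_{B_i}\theta-\int_{B_i}\theta_0\Big|<3\eta,\quad i=1,\dots,r,$$
with $\eta>0$ and cubes $B_i$.

Every line meets $X$ in a bounded number of points and intervals. Replacing one integration at a time by a sum, we see that
$$R_i(x,\hbar)=\delta^n\sum_{v\in B_i\cap\delta\Z^n}1_X(x+\hbar v)$$
differs from $\int_{B_i}\theta_{x,\hbar}$ by $O(\delta)$, uniformly in $x$ and $\hbar$. Fix $\delta$ so that this error is less than $\eta$. Consider the set of all $\hbar>0$ for which some $x$ satisfies $|x-x_0|<\eta$ and $|R_i(x,\hbar)-\int_{B_i}\theta_0|<2\eta$ for all $i$. It is definable and contains $\hbar_j$ for large $j$, so it contains an interval $]0,\hbar_*[$. For these $\hbar$ the set $\Sigma_\hbar$ meets the given neighborhood.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ANS} J. Aastrup, R. Nest and E. Schrohe. A continuous field of $C^*$-algebras and the tangent groupoid for manifolds with boundary. {\em J. Funct. Anal.} 237 (2006); arXiv:math/0507317.

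\bibitem{ANS2} J. Aastrup, R. Nest and E. Schrohe. Index theory for boundary value problems via continuous fields of $C^*$-algebras. {\em J. Funct. Anal.} 257 (2009); arXiv:0812.0554.

\bibitem{BB} S. Beckus and J. Bellissard. Continuity of the spectrum of a field of self-adjoint operators. {\em Ann. Henri Poincar\'e} 17 (2016); arXiv:1507.04641.

\bibitem{BBN} S. Beckus, J. Bellissard and G. De Nittis. Spectral continuity for aperiodic quantum systems I. General theory. {\em J. Funct. Anal.} 275 (2018).

\bibitem{Bel} J. Bellissard. Lipshitz continuity of gap boundaries for Hofstadter-like spectra. {\em Comm. Math. Phys.} 160 (1994).

\bibitem{Boettcher} A. B\"ottcher. Pseudospectra and singular values of large convolution operators. {\em J. Integral Equations Appl.} 6 (1994).

\bibitem{Connes} A. Connes. {\em Noncommutative Geometry}. Academic Press, 1994.

\bibitem{CP} H. D. Cornean and R. Purice. Spectral regularity with respect to dilations for a class of pseudodifferential operators. arXiv:2411.14824.

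\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. {\em Schr\"odinger Operators}. Springer, 1987.

\bibitem{DM} L. van den Dries and C. Miller. Geometric categories and o-minimal structures. {\em Duke Math. J.} 84 (1996).

\bibitem{GRS} K. Gr\"ochenig, J. L. Romero and M. Speckbacher. Lipschitz continuity of spectra of pseudodifferential operators in a weighted Sj\"ostrand class and Gabor frame bounds. arXiv:2207.08669.

\bibitem{GRS2} K. Gr\"ochenig, J. L. Romero and M. Speckbacher. H\"older-continuity of extreme spectral values of pseudodifferential operators, Gabor frame bounds, and saturation. arXiv:2407.18065.

\bibitem{Herau} F. H\'erau. Une in\'egalit\'e de G\aa rding \`a bord. {\em Journ\'ees \'Equations aux d\'eriv\'ees partielles} (2000), article no. 5.

\bibitem{LR} N. P. Landsman and B. Ramazan. Quantization of Poisson algebras associated to Lie algebroids. {\em Contemp. Math.} 282 (2001).

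\bibitem{LS} N. Lerner and X. Saint Raymond. Une in\'egalit\'e de G\aa rding sur une vari\'et\'e \`a bord. {\em J. Math. Pures Appl.} 77 (1998).

\bibitem{Max} E. A. Maximenko. Convolution operators on expanding polyhedra: limits of the norms of inverse operators and pseudospectra. {\em Siberian Math. J.} 44 (2003).

\bibitem{MR} P. S. Muhly and J. N. Renault. $C^*$-algebras of multivariable Wiener--Hopf operators. {\em Trans. Amer. Math. Soc.} 274 (1982).

\bibitem{Roch} S. Roch. Fractal algebras of discretization sequences. arXiv:1110.1298.

\bibitem{Taylor} M. E. Taylor. {\em Pseudodifferential Operators and Nonlinear PDE}. Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
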